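\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Hy}{\mathsf H}

\begin{document}

\title{\Large\bf Sobolev algebras via quantum Markov semigroups
\footnotetext{{\it 2020 Mathematics Subject Classification}. Primary 46E35, 46L52; Secondary 47D07, 42B25.
\endgraf{\it Key words and phrases.} Sobolev algebras, fractional Leibniz rule, Markov semigroups, von Neumann algebras.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Sobolev algebra problem for general Markov semigroups. Let $\T=(e^{-tA})_{t\ge0}$ act on a semifinite von Neumann algebra $\M$, and let $\W^p_s(\T)$ be the domain of $A^s$ in $L^p(\M)$, where $1<p<\infty$ and $s>0$. We show that $\W^p_s(\T)\cap\M$ is an algebra for every symmetric Markov semigroup if and only if
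\[
sp<1\qquad\text{or}\qquad (p,s)=(2,\tfrac12).
\]
For $sp<1$ we prove the Kato--Ponce inequality with a universal constant. No doubling condition, kernel bound, curvature condition or symmetry is assumed, so the result applies to every Riemannian manifold and every weighted graph. On the critical line $sp=1$, the Dirichlet algebra turns out to be the only case that survives. The approach is to control a Campanato type oscillation by differences of the subordinated Poisson semigroup. Finally, for symmetric semigroups on a measure space, $p>2$ and $sp<1$, we characterize $\W^p_s(\T)$ by this oscillation and deduce that Lipschitz functions operate on it.
\end{abstract}

\section{Introduction}

The stability of fractional Sobolev spaces under multiplication is a basic tool in nonlinear analysis. We begin with the Euclidean statement. For $1<p<\infty$ and $s>0$,
\begin{align}\label{classical}
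\|(-\Delta)^s(fg)\|_p\lesssim\|(-\Delta)^sf\|_p\|g\|_\infty+\|f\|_\infty\|(-\Delta)^sg\|_p ,
\end{align}
so the bounded elements of a Bessel potential space form an algebra. This goes back to Strichartz \cite{Str} and to Kato and Ponce \cite{KP}; see also \cite{KPV}.

The Sobolev algebra problem asks when \eqref{classical} remains true if $-\Delta$ is replaced by the generator of another Markov semigroup. Coulhon, Russ and Tardivel-Nachef \cite{CRT} treated unimodular Lie groups and manifolds with curvature bounds. Badr, Bernicot and Russ \cite{BBR} worked under volume doubling and Poincar\'e inequalities. Bernicot, Coulhon and Frey \cite{BCF} showed that doubling and a Gaussian upper bound for the heat kernel suffice when $p\le2$ and $s<\frac12$. Adding a carr\'e du champ identity, Bernicot and Frey \cite{BF} reached $s<\frac1p$ for $p>2$. Larger ranges hold under further gradient estimates. In the other direction, Coulhon and Rogers \cite{CR} found fractals on which the algebra property fails, for a wide range of indices with $sp>1$. For noncommutative function spaces and nonlinear operations on them, see \cite{XXY,McD}.

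In this paper we determine the indices for which the Markov property alone implies the algebra property.

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\T=(T_t)_{t\ge0}$, $T_t=e^{-tA}$, be a Markov or sub-Markov semigroup on $\M$ (see Section 2.2). For $1<p<\infty$ and $s>0$, the Sobolev space is
\[
\W^p_s(\T)=\{f\in L^p(\M):\ f\in\mathrm{dom}(A^s)\},
\]
the domain being taken in $L^p(\M)$. For the heat semigroup on $\mathbb R^n$ this is the Bessel potential space of order $2s$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $s>0$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\W^p_s(\T)\cap\M$ is an algebra for every symmetric Markov semigroup on every semifinite von Neumann algebra.
\item[\rm(ii)] $\W^p_s(\T)\cap L^\infty$ is an algebra for every symmetric Markov semigroup on a countable probability space.
\item[\rm(iii)] Either $sp<1$, or $p=2$ and $s=\frac12$.
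\end{itemize}
\end{theorem}

The case $(p,s)=(2,\frac12)$ is the known Dirichlet algebra; see \cite{DL} for its noncommutative form. One might expect it to belong to a whole line $sp=1$ of positive results. Theorem \ref{main} says that it is an isolated point of that line.

The positive part follows from a quantitative statement. Define the oscillation of $f$ at time $t$ and its integrated form by
\begin{align}\label{osc}
O_t(f)=\big(T_t|f|^2-|T_tf|^2\big)+|f-T_tf|^2,\qquad
\Gamma_s(f)=\int_0^\infty O_t(f)\,\frac{dt}{t^{1+s}} .
\end{align}
For a Markov kernel $T_t(x,dy)$ one has $O_t(f)(x)=\int|f(y)-f(x)|^2\,T_t(x,dy)$. Up to a constant, $\Gamma_s$ is the carr\'e du champ of $A^s$.

\begin{theorem}\label{leibniz}
Let $\T$ be a sub-Markov semigroup, not necessarily symmetric. Let $1<p<\infty$, $0<s<\frac1p$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$ with $1<p_1<\infty$, $1<p_2\le\infty$. Suppose $f,g\in\W^{p_1}_s(\T)\cap L^{p_2}(\M)$.
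\begin{itemize}
\item[\rm(i)] The integrals $\Gamma_s(f)$ and $\Gamma_s(f^*)$ converge in $L^p(\M)$, and
\[
\|\Gamma_s(f)\|_p+\|\Gamma_s(f^*)\|_p\lesssim\|A^sf\|_{p_1}\|f\|_{p_2}.
\]
\item[\rm(ii)] The product $fg$ belongs to $\W^p_s(\T)$, and
\[
\|A^s(fg)\|_p\lesssim\|A^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{p_2}\|A^sg\|_{p_1}.
\]
\end{itemize}
The constants depend only on $s,p_1,p_2$.
\end{theorem}

In particular, \eqref{classical} holds for $sp<1$ on every Riemannian manifold, with the same constant in all dimensions. This removes the geometric hypotheses from the range $s<\min\{\frac12,\frac1p\}$ of \cite{BCF,BF}. For $p<2$ it also adds the range $\frac12\le s<\frac1p$, which as far as we know is new even under doubling and Gaussian upper bounds. The case $s=\frac12$, $p<2$ cannot be read off from the Leibniz rule for the gradient. Indeed, although $\|\nabla f\|_p\lesssim\|A^{1/2}f\|_p$ is now known on all complete manifolds \cite{CJLL}, the reverse inequality may fail \cite{CCFR}.

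Our method comes from the work of Hong and Jing \cite{HJ} on Campanato spaces; see also \cite{GP,HJL}. They identify a column norm measuring oscillation with a norm built from derivatives of the subordinated Poisson semigroup $(P_r)_{r\ge0}$, which does not distinguish columns from rows. Their argument needs no curvature. Differentiating the subordination formula bounds the derivatives of $P_r$ by the semigroup itself (see also \cite{FMS}), and a dyadic telescoping with powers of $I-P_r$ then relates different scales. We use the same scheme in Lemma \ref{deriv}, Proposition \ref{cancel} and Proposition \ref{tele}.

The new difficulty is the first term of $O_t(f)$. For the Poisson semigroup, this term defines the little Campanato spaces, which are handled in \cite{HJ} under the condition $\Gamma^2\ge0$. Without curvature, the oscillation of a smooth element need not be uniformly small. It is, however, small in $L^1$. We combine this with the trivial $L^\infty$ bound through generalized singular numbers, and the resulting gain produces the threshold $s=\frac1p$.

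On a measure space, the same decomposition extends Stein's characterization of potentials \cite{St61}.

\begin{theorem}\label{char}
Let $\T$ be a symmetric sub-Markov semigroup on a $\sigma$-finite measure space $\Omega$. Let $2<p<\infty$ and $0<s<\frac1p$.
\begin{itemize}
\item[\rm(i)] A function $f\in L^p(\Omega)$ lies in $\W^p_s(\T)$ if and only if $\Gamma_{2s}(f)^{1/2}\in L^p(\Omega)$. In that case
$\|A^sf\|_p\simeq_{p,s}\|\Gamma_{2s}(f)^{1/2}\|_p$.
\item[\rm(ii)] If $F:\mathbb C\to\mathbb C$ is Lipschitz, $F(0)=0$ and $f\in\W^p_s(\T)$, then $F(f)\in\W^p_s(\T)$ and
$\|A^sF(f)\|_p\lesssim_{p,s}\|F\|_{\rm Lip}\|A^sf\|_p$.
\end{itemize}
For every $s\ge\frac1p$ there is a symmetric Markov semigroup for which {\rm(ii)} fails.
\end{theorem}

\begin{remark}
Three further ingredients have classical sources. Reducing the Leibniz rule to a square function of differences by the Cauchy--Schwarz inequality is the method of D'Ancona \cite{DA} on $\mathbb R^n$. The exponent $\frac1p$ appears in the smoothing estimates for heat semigroup Besov classes in \cite{ABC}. The scalar computation \eqref{hedberg} is in the spirit of Hedberg \cite{He} and of Oru's lemma (see \cite{BM}).
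\end{remark}

\begin{remark}
Our counterexamples are reversible Markov chains. We do not decide whether those on the critical line can be realized on manifolds. We also do not treat $p<2$ or noncommutative algebras in Theorem \ref{char}. Smooth functions do operate in those cases, by Corollary \ref{smooth}.
\end{remark}

Sections 2 and 3 contain the estimates for the Poisson semigroup and for the oscillation. Theorems \ref{leibniz}, \ref{main} and \ref{char} are proved in Sections 4, 5 and 6 respectively.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the algebra, the semigroup and the elements considered. Subscripts, when present, list the parameters on which $C$ depends. We write $X\simeq Y$ if $X\lesssim Y\lesssim X$.

\section{Preliminary}

This section fixes notation and proves the two estimates on the Poisson semigroup that we need.

\subsection{von Neumann algebras}

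We denote by $L^p(\M)$ the noncommutative $L^p$-space of $(\M,\tau)$, with $L^\infty(\M)=\M$, and we put $|x|^2=x^*x$. Let $\mu_u(x)$, $u>0$, be the generalized singular numbers of $x$, so that $\|x\|_p=\|\mu(x)\|_{L^p(0,\infty)}$. In the commutative case $\mu(x)$ is the decreasing rearrangement of $|x|$. The facts about singular numbers used below can be found in \cite{FK}. Put
\[
\Hy\varphi(\rho)=\frac1\rho\int_0^\rho\varphi(u)\,du,\qquad \bar\mu_\rho(x)=\Hy(\mu(x))(\rho).
\]
Then $\mu_\rho(x)\le\bar\mu_\rho(x)$ and
\begin{align}\label{K}
\bar\mu_\rho(x)=\inf\{\rho^{-1}\|y\|_1+\|z\|_\infty:\ x=y+z\}.
\end{align}
Thus $\bar\mu_\rho$ is a continuous norm on each $L^p(\M)$, and it can be taken inside Bochner integrals. It is monotone on positive elements. It is not increased by a map that is contractive on $L^1(\M)$ and on $\M$. Hardy's inequality reads
\begin{align}\label{hardy}
\|\Hy\varphi\|_p\le p'\|\varphi\|_p,\qquad 1<p\le\infty .
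\end{align}
Finally, $\|y-x\|_p^p\le\|y\|_p^p-\|x\|_p^p$ if $0\le x\le y$ and $1\le p<\infty$. Hence bounded increasing families of positive elements of $L^p(\M)$ converge in norm.

\subsection{Noncommutative Markov semigroups}

A \emph{sub-Markov semigroup} is a semigroup $\T=(T_t)_{t\ge0}$ of normal completely positive maps on $\M$ with $T_0=I$ such that
\begin{itemize}
\item[(i)] $T_t(1)\le1$ and $\tau(T_tx)\le\tau(x)$ for $x\ge0$;
\item[(ii)] $t\mapsto T_tx$ is weak-$*$ continuous for each $x\in\M$.
\end{itemize}
It is \emph{Markov} if equality holds in both parts of (i). It is \emph{symmetric} if each $T_t$ is self-adjoint on $L^2(\M)$. The maps $T_t$ extend to compatible positive contractions on all $L^p(\M)$, and the semigroup is strongly continuous for $1<p<\infty$; see \cite{JX}. We denote its generator on any of these spaces by $-A$. By density, the Kadison--Schwarz inequality
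\begin{align}\label{KS}
|T_tx|^2\le T_t|x|^2
\end{align}
holds for $x\in L^q(\M)$, $2\le q\le\infty$.

For fractional powers and the holomorphic functional calculus we refer to \cite{Ha}. We shall use the following theorem of Berens, Butzer and Westphal \cite{BBW}, valid for any bounded strongly continuous semigroup. Let $0<s<1$ and $c_s^{-1}=\int_0^\infty(1-e^{-t})t^{-1-s}dt$. Then $f\in\mathrm{dom}(A^s)$ if and only if the following limit exists in norm, and in that case
\begin{align}\label{BBW}
A^sf=c_s\lim_{\delta\to0}\int_\delta^\infty(f-T_tf)\frac{dt}{t^{1+s}} .
\end{align}
In particular $A^s(f^*)=(A^sf)^*$.

The subordinated Poisson semigroup $P_r=e^{-rA^{1/2}}$ is analytic on $L^q(\M)$, $1<q<\infty$. It satisfies $\partial_r^2P_r=AP_r$ and
\begin{align}\label{sub}
P_r=\int_0^\infty\phi_r(u)T_u\,du,\qquad \phi_r(u)=\frac{r}{2\sqrt\pi}\,e^{-r^2/4u}u^{-3/2},
\end{align}
where $\phi_r$ is a probability density. The next lemma is the form of the derivative estimate of \cite{HJ} that we need.

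\begin{lemma}\label{deriv}
Let $1<q<\infty$, $x\in L^q(\M)$ and $r,\rho>0$. Then
\[
\|AP_rx\|_q\lesssim r^{-2}\|x\|_q,\qquad \bar\mu_\rho(AP_rx)\lesssim r^{-2}\bar\mu_\rho(x).
\]
\end{lemma}

\begin{proof}
With $v=r^2/4u$ we have $r^2\partial_r^2\phi_r(u)=(4v^2-6v)\phi_r(u)$ and $\phi_r(u)=2e^{-3v/4}\phi_{r/2}(u)$. Hence $|\partial_r^2\phi_r|\lesssim r^{-2}\phi_{r/2}$. By \eqref{sub}, $AP_rx=\int_0^\infty\partial_r^2\phi_r(u)T_ux\,du$. Since $T_u$ increases neither $\|\cdot\|_q$ nor $\bar\mu_\rho$, both estimates follow.
\end{proof}

To reach $s\ge\frac12$ we need cancellation of second order, so we work with $(I-P_r)^2$.

\begin{proposition}\label{cancel}
Let $0<s<1$, $1<q<\infty$ and $f\in\W^q_s(\T)$. Then for all $r,u>0$,
\[
\mu_u\big((I-P_r)^2f\big)\lesssim_s\min\big\{r^{2s}\bar\mu_u(A^sf),\ \bar\mu_u(f)\big\}.
\]
\end{proposition}

\begin{proof}
The bound by $4\bar\mu_u(f)$ is clear. For the other one, put $b_s^{-1}=\int_0^\infty v^{2s-1}e^{-v}dv$. For $\operatorname{Re}z>0$,
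\[
z^2e^{-rz}=b_s\int_0^\infty v^{2s-1}z^{2+2s}e^{-(r+v)z}\,dv .
\]
The operator $A^{1/2}$ is sectorial of angle at most $\frac\pi4$. We insert the identity into its Cauchy integral over $|\arg z|=\frac\pi3$. The double integral converges absolutely, and we obtain
\[
AP_rf=b_s\int_0^\infty v^{2s-1}AP_{r+v}(A^sf)\,dv .
\]
Since $0<2s<2$, Lemma \ref{deriv} gives
\[
\bar\mu_u(AP_rf)\lesssim_s\bar\mu_u(A^sf)\int_0^\infty\frac{v^{2s-1}}{(r+v)^2}\,dv\lesssim_s r^{2s-2}\bar\mu_u(A^sf).
\]
For $\delta>0$ we have $(I-P_r)^2P_\delta f=\int_0^r\int_0^rAP_{a+b+\delta}f\,da\,db$. As $\int_0^r\int_0^r(a+b)^{2s-2}da\,db\lesssim_s r^{2s}$, we conclude by letting $\delta\to0$.
\end{proof}

\section{Oscillation via semigroups}

In this section we reduce the integrated oscillation of $f$ to the differences $(I-P_r)^2f$. For $x,y\in L^{2q}(\M)$, $1\le q\le\infty$, define
\[
O_t(x,y)=T_t(x^*y)-(T_tx)^*y-x^*T_ty+x^*y\in L^q(\M).
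\]
This is a bounded sesquilinear map, and $O_t(x,x)$ is the element $O_t(x)$ of \eqref{osc}. Expanding the definition gives the product formula
\begin{align}\label{product}
(I-T_t)(xy)=\big((I-T_t)x\big)y+x\big((I-T_t)y\big)-O_t(x^*,y).
\end{align}

\begin{lemma}\label{basic}
For $x,y$ as above and $t>0$,
\begin{itemize}
\item[\rm(i)] $|x-T_tx|^2\le O_t(x)\le2T_t|x|^2+2|x|^2$;
\item[\rm(ii)] $O_t(x+y)\le(1+\eta)O_t(x)+(1+\eta^{-1})O_t(y)$ for every $\eta>0$;
\item[\rm(iii)] $\|O_t(x)\|_1\le2\|x\|_2\|x-T_tx\|_2$ if $x\in L^2(\M)$.
\end{itemize}
\end{lemma}

\begin{proof}
The left inequality in (i) is \eqref{KS}. The right one follows from \eqref{KS} and $-(T_tx)^*x-x^*T_tx\le|T_tx|^2+|x|^2$. Assertion (ii) is the inequality $O_t(\eta^{1/2}x-\eta^{-1/2}y)\ge0$. For (iii), positivity and $\tau\circ T_t\le\tau$ give
\[
\|O_t(x)\|_1=\tau(O_t(x))\le2\operatorname{Re}\tau\big(x^*(x-T_tx)\big).\qedhere
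\]
\end{proof}

Put
\[
Q_r=2P_r+P_{2r},\qquad S_r=2P_r-P_{2r}.
\]
The following lemma takes the place of a curvature assumption. It says that after smoothing at time $r^2$, the oscillation at the shorter time $\varepsilon r^2$ is rearranged onto a set smaller by the factor $\varepsilon$.

\begin{lemma}\label{gain}
Let $1<q<\infty$, $x\in L^{2q}(\M)$, $r,t,\rho>0$ and $0<\varepsilon\le1$. Let $R_r$ be either $Q_r$ or $S_r$. Then
\begin{align}
\bar\mu_\rho\big(O_t(x)\big)&\lesssim\Hy\big(\mu(x)^2\big)(\rho),\label{g0}\\
\bar\mu_\rho\big(O_{\varepsilon r^2}(R_rx)\big)&\lesssim\Hy\big(\mu(x)^2\big)(\rho/\varepsilon).\label{g1}
\end{align}
In particular,
\begin{align}\label{g2}
\|O_{\varepsilon r^2}(R_rx)\|_q\lesssim_q\varepsilon^{1/q}\|x\|_{2q}^2 .
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{g0} follows from Lemma \ref{basic}(i) and $\mu(|x|^2)=\mu(x)^2$.

We now prove \eqref{g1}. If $y\in L^2(\M)$, then Lemma \ref{basic}(iii) and Lemma \ref{deriv} give
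\begin{align}\label{L1}
\|O_{\varepsilon r^2}(R_ry)\|_1\le2\|R_ry\|_2\cdot\varepsilon r^2\|AR_ry\|_2\lesssim\varepsilon\|y\|_2^2 .
\end{align}
If $z\in\M$, then $\|O_{\varepsilon r^2}(R_rz)\|_\infty\le36\|z\|_\infty^2$ by Lemma \ref{basic}(i).

Put $\sigma=\rho/\varepsilon$, and let $e$ be the spectral projection of $|x|$ for the interval $(\mu_\sigma(x),\infty)$. Then $\tau(e)\le\sigma$. The elements $y=xe$ and $z=x(1-e)$ satisfy
\[
\|y\|_2^2\le\sigma\,\Hy(\mu(x)^2)(\sigma),\qquad \|z\|_\infty^2\le\mu_\sigma(x)^2\le\Hy(\mu(x)^2)(\sigma).
\]
By Lemma \ref{basic}(ii), the monotonicity of $\bar\mu_\rho$ and \eqref{K},
\[
\bar\mu_\rho\big(O_{\varepsilon r^2}(R_rx)\big)\le\frac2\rho\|O_{\varepsilon r^2}(R_ry)\|_1+2\|O_{\varepsilon r^2}(R_rz)\|_\infty
\lesssim\frac1\sigma\|y\|_2^2+\|z\|_\infty^2 .
\]
This is \eqref{g1}. Taking $L^q$-norms in $\rho$ and using \eqref{hardy}, we get \eqref{g2}.
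\end{proof}

\begin{proposition}\label{tele}
Let $1<q<\infty$, $\beta>0$, $f\in L^{2q}(\M)$, and let $J\subset(0,\infty)$ be a compact interval. Put $x_r=(I-P_r)^2f$ and
\[
Z=\int_JO_{r^2}(x_r)\frac{dr}{r^{1+2\beta}},\qquad
Y_m=\int_{2^mJ}O_{4^{-m}r^2}(Q_rx_r)\frac{dr}{r^{1+2\beta}},\quad m\ge0 .
\]
Then
\[
\Big\|\int_JO_{r^2}(f)\frac{dr}{r^{1+2\beta}}\Big\|_q^{1/2}\le\|Z\|_q^{1/2}+\sum_{m\ge0}2^{m\beta}\|Y_m\|_q^{1/2}.
\]
\end{proposition}

\begin{proof}
For a continuous function $y:J\to L^{2q}(\M)$, let
\[
N(y)=\Big\|\int_JO_{r^2}(y_r)\frac{dr}{r^{1+2\beta}}\Big\|_q^{1/2}.
\]
Pairing with positive elements of the unit ball of $L^{q'}(\M)$ exhibits $N$ as a supremum of Hilbertian seminorms. So $N$ is a seminorm.

We have $I-S_r=(I-P_r)^2$ and $I-P_{2r}=(I-P_r)(I+P_r)$. Therefore
\[
S_r-S_{2r}=\big((I+P_r)^2-I\big)(I-P_r)^2=Q_r(I-P_r)^2 ,
\]
and for every $n\ge1$,
\[
f=x_r+\sum_{m=0}^{n-1}Q_{2^mr}x_{2^mr}+S_{2^nr}f .
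\]
We apply $N$ to this identity. The first term gives $\|Z\|_q^{1/2}$. After the change of variable $r\mapsto2^{-m}r$, the $m$-th term of the sum gives $2^{m\beta}\|Y_m\|_q^{1/2}$. By \eqref{g2} with $\varepsilon=4^{-n}$, the last term is at most $C2^{-n/q}\|f\|_{2q}$, where $C$ depends only on $J,\beta,q$. Letting $n\to\infty$ finishes the proof.
\end{proof}

\section{The Leibniz rule: Proof of Theorem \ref{leibniz}}

In this section the constants may depend on $s,p_1,p_2$.

\begin{proof}[Proof of Theorem \ref{leibniz}]
Since $\frac1{2p}$ is the mean of $\frac1{p_1}$ and $\frac1{p_2}$, both $f$ and $g$ belong to $L^{2p}(\M)$.

(i). Put $\Phi(u)=\bar\mu_u(A^sf)\,\bar\mu_u(f)$. By H\"older's inequality and \eqref{hardy},
\begin{align}\label{Phi}
\|\Hy\Phi\|_p\lesssim\|\Phi\|_p\lesssim\|A^sf\|_{p_1}\|f\|_{p_2}.
\end{align}
For $a,b\ge0$, splitting the integral at $r^{2s}=b/a$ gives
\begin{align}\label{hedberg}
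\int_0^\infty\min\{r^{2s}a,b\}^2\frac{dr}{r^{1+2s}}=\frac{ab}{s}.
\end{align}
We use Proposition \ref{tele} with $q=p$ and $\beta=s$. By \eqref{g1}, Proposition \ref{cancel}, Fubini's theorem and \eqref{hedberg},
\begin{align*}
\bar\mu_\rho(Y_m)&\lesssim\int_0^\infty\frac1{4^m\rho}\int_0^{4^m\rho}\min\big\{r^{2s}\bar\mu_u(A^sf),\bar\mu_u(f)\big\}^2du\,\frac{dr}{r^{1+2s}}\\
&\lesssim\Hy\Phi(4^m\rho).
\end{align*}
Consequently $\|Y_m\|_p\lesssim4^{-m/p}\|\Hy\Phi\|_p$. The same computation with \eqref{g0} gives $\|Z\|_p\lesssim\|\Hy\Phi\|_p$. Hence
\[
\Big\|\int_JO_{r^2}(f)\frac{dr}{r^{1+2s}}\Big\|_p^{1/2}\lesssim\Big(1+\sum_{m\ge0}2^{m(s-\frac1p)}\Big)\|\Hy\Phi\|_p^{1/2},
\]
and the series converges because $s<\frac1p$. The integrand is positive and the bound does not depend on $J$. So the integral over $(0,\infty)$, which is $\frac12\Gamma_s(f)$, converges in $L^p(\M)$. Together with \eqref{Phi}, this proves the estimate for $f$. The right-hand side in (i) is unchanged under $f\mapsto f^*$, which gives the estimate for $f^*$.

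(ii). By polarization,
\[
O_t(f^*,g)=\frac14\sum_{k=0}^3i^{-k}O_t(f^*+i^kg).
\]
Thus, by (i), the integral $\Gamma_s(f^*,g)=\int_0^\infty O_t(f^*,g)t^{-1-s}dt$ converges in $L^p(\M)$. By Lemma \ref{basic}(ii), its norm is at most $2\|\Gamma_s(f^*)\|_p+2\|\Gamma_s(g)\|_p$. We replace $(f,g)$ by $(\lambda f,\lambda^{-1}g)$ and optimize over $\lambda>0$. This gives
\begin{align}\label{cross}
\|\Gamma_s(f^*,g)\|_p&\le4\|\Gamma_s(f^*)\|_p^{1/2}\|\Gamma_s(g)\|_p^{1/2}\\
\nonumber&\lesssim\big(\|A^sf\|_{p_1}\|g\|_{p_2}\big)^{1/2}\big(\|f\|_{p_2}\|A^sg\|_{p_1}\big)^{1/2}.
\end{align}

Now integrate \eqref{product}, with $x=f$ and $y=g$, against $c_st^{-1-s}dt$ over $(\delta,\infty)$. By \eqref{BBW} in $L^{p_1}(\M)$ and H\"older's inequality, the first two terms on the right converge in $L^p(\M)$ as $\delta\to0$. We have just seen that the third does too. By \eqref{BBW} in $L^p(\M)$, we get $fg\in\W^p_s(\T)$ and
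\[
A^s(fg)=(A^sf)g+f(A^sg)-c_s\Gamma_s(f^*,g).
\]
The assertion follows from \eqref{cross} and H\"older's inequality.
\end{proof}

A standard argument turns the Leibniz rule into a smooth functional calculus.

\begin{corollary}\label{smooth}
Let $\T$ be a sub-Markov semigroup, $1<p<\infty$ and $0<s<\frac1p$. Let $F\in C^\infty(\mathbb R)$ with $F(0)=0$. If $f\in\W^p_s(\T)$ is self-adjoint and $\|f\|_\infty\le1$, then $F(f)\in\W^p_s(\T)$ and $\|A^sF(f)\|_p\lesssim_{p,s,F}\|A^sf\|_p$.
\end{corollary}

\begin{proof}
Write $[x]=\|A^sx\|_p$, and let $C\ge1$ be the constant in Theorem \ref{leibniz}(ii) for $p_2=\infty$. By induction, $[f^n]\le(2C)^{n-1}[f]$. So the power series of $u_\xi=e^{i\xi f}-1$ converges in the graph norm of $A^s$, locally uniformly in $\xi\in\mathbb R$, and $[u_\xi]\le e^{2C}[f]$ for $|\xi|\le1$.

From $u_{2\xi}=u_\xi^2+2u_\xi$ and $\|u_\xi\|_\infty\le2$ we get $[u_{2\xi}]\le(4C+2)[u_\xi]$. Hence $[u_\xi]\lesssim(1+|\xi|)^\kappa[f]$ with $\kappa=\log_2(4C+2)$. Also $\|u_\xi\|_p\le|\xi|\|f\|_p$.

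We may assume that $F$ has compact support. Then $F(x)=\int G(\xi)(e^{i\xi x}-1)d\xi$ for a Schwartz function $G$, and $F(f)=\int G(\xi)u_\xi\,d\xi$ converges in the graph norm.
\end{proof}

\section{The proof of Theorem \ref{main}}

The remaining work for Theorem \ref{main} is the construction of counterexamples. A \emph{finite network} is a finite set $V$ with masses $m_i>0$ and conductances $c_{ij}=c_{ji}\ge0$. We put
\[
(Lx)_i=\sum_jc_{ij}(x_i-x_j),\qquad (Ax)_i=\frac{(Lx)_i}{m_i}.
\]
Then $(e^{-tA})_{t\ge0}$ is a symmetric Markov semigroup on $(V,m)$.

\begin{lemma}\label{glue}
Fix $1<p<\infty$ and $s>0$. Suppose that the ratio $\|A^s(f^2)\|_p/\|A^sf\|_p$ is unbounded over all finite networks and all real $f$ with $|f|\le1$ and $A^sf\ne0$. Then there are a symmetric Markov semigroup $\T$ on a countable probability space and a real function $f\in\W^p_s(\T)$ such that $|f|\le1$ and $f^2\notin\W^p_s(\T)$.
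\end{lemma}

\begin{proof}
For $k\ge1$, choose a network with operator $A_k$ and a function $f_k$ for which the ratio is at least $2^k$. The ratio does not change if the masses, or the conductances, are multiplied by a positive constant. We first scale the masses so that their sum is $2^{-k}$. We then scale the conductances so that $\|A_k^sf_k\|_p=2^{-k}$. Thus $\|A_k^s(f_k^2)\|_p\ge1$.

On the disjoint union, take the direct sum of the semigroups and $f=\bigoplus_kf_k$. An element $\bigoplus_kx_k$ of $L^p$ lies in $\W^p_s(\T)$ exactly when $\sum_k\|A_k^sx_k\|_p^p<\infty$. This holds for $f$ and fails for $f^2$.
\end{proof}

For the critical line we use cycles with widely separated masses. Let $V=\{1,\dots,n\}$, $n\ge3$, and identify $0$ with $n$. For $1\le j\le n$, join $j-1$ to $j$ by an edge of conductance $1/\ell_j$, where $\ell_j>0$. Put $R_j=\ell_1+\dots+\ell_j$. For $f:V\to\mathbb R$ with $f(n)=0$ and $1\le j<n$, define
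\[
\kappa_j=\frac1{R_j}+\frac1{\ell_{j+1}},\qquad b_j(f)=f(j)-\frac{R_j}{R_{j+1}}f(j+1),\qquad
E_p(f)=\sum_{j=1}^{n-1}\kappa_j|b_j(f)|^p .
\]

\begin{proposition}\label{limit}
Let $A_\varepsilon$ be the operator of this cycle with masses $m_j=\varepsilon^{-j}$. If $1<p<\infty$ and $f(n)=0$, then
\[
\lim_{\varepsilon\to0}\|A_\varepsilon^{1/p}f\|_{L^p(V,m)}^p=E_p(f).
\]
\end{proposition}

\begin{proof}
For $1\le j<n$, let $\psi_j(i)=R_i/R_j$ if $1\le i\le j$, and $\psi_j(i)=0$ if $j<i\le n$. Direct computation gives
\begin{align}\label{psi}
(L\psi_j)_i=0\quad(1\le i<j),\qquad (L\psi_j)_j=\kappa_j,\qquad f=\sum_{j=1}^{n-1}b_j(f)\psi_j .
\end{align}

\textbf{Step 1.} We find eigenvectors of $A_\varepsilon$ close to the $\psi_j$. Fix $j<n$. The equation $A_\varepsilon x=\nu\varepsilon^jx$ is equivalent to $K_\varepsilon(\nu)x=0$, where
\[
\big(K_\varepsilon(\nu)x\big)_i=\begin{cases}(Lx)_i-\nu\varepsilon^{j-i}x_i,&i\le j,\\ \varepsilon^{i-j}(Lx)_i-\nu x_i,&i>j.\end{cases}
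\]
The entries of $K_\varepsilon(\nu)$ are polynomials in $(\varepsilon,\nu)$, so we may set $\varepsilon=0$. Let $D$ be the principal minor of $L$ on $\{1,\dots,j-1\}$, with $D=1$ if $j=1$. Since the cycle is connected, $D>0$.

The matrix $K_0(\nu)$ is block triangular. The determinant of its upper $j\times j$ block is affine in $\nu$ with slope $-D$, and it vanishes at $\nu=\kappa_j$ by \eqref{psi}. Hence
\[
\det K_0(\nu)=(-\nu)^{n-j}D\,(\kappa_j-\nu).
\]
So $\kappa_j$ is a simple zero, and the kernel of $K_0(\kappa_j)$ is spanned by $\psi_j$.

By the implicit function theorem, $\det K_\varepsilon$ has a zero $\nu_j(\varepsilon)\to\kappa_j$. Every limit point of unit vectors in the kernels of $K_\varepsilon(\nu_j(\varepsilon))$ is a multiple of $\psi_j$. Thus, for small $\varepsilon$, there is an eigenvector $\psi_j^\varepsilon$ of $A_\varepsilon$ with eigenvalue $\nu_j(\varepsilon)\varepsilon^j$ such that $\psi_j^\varepsilon(j)=1$ and $\psi^\varepsilon_j\to\psi_j$. The rows $i>j$ of the equation show that
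\begin{align}\label{decay}
\psi_j^\varepsilon(i)=O(\varepsilon^{i-j}),\qquad i>j .
\end{align}

\textbf{Step 2.} We compute the norm. For every $i$,
\[
m_i^{1/p}\big(A_\varepsilon^{1/p}\psi_j^\varepsilon\big)(i)=\nu_j(\varepsilon)^{1/p}\,\varepsilon^{(j-i)/p}\,\psi_j^\varepsilon(i)\longrightarrow\kappa_j^{1/p}\delta_{ij}.
\]
For $i\le j$ this is clear. For $i>j$ it follows from \eqref{decay} and $p>1$.

The vectors $1,\psi_1,\dots,\psi_{n-1}$ form a basis. So for small $\varepsilon$ we can write $f=b_0^\varepsilon1+\sum_jb_j^\varepsilon\psi_j^\varepsilon$, with $b_j^\varepsilon\to b_j(f)$ for $1\le j<n$. Since $A_\varepsilon1=0$, the number $m_i^{1/p}(A_\varepsilon^{1/p}f)(i)$ tends to $\kappa_i^{1/p}b_i(f)$ if $i<n$, and to $0$ if $i=n$. Summing the $p$-th powers gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(i). If $sp<1$, apply Theorem \ref{leibniz} with $p_1=p$ and $p_2=\infty$. For $(p,s)=(2,\frac12)$ we recall the known argument (compare \cite{DL}). Write $T_t(x)=v^*\pi(x)v$ by Stinespring's theorem, with $v$ an isometry, and put $\partial x=\pi(x)v-vx$. Then $O_t(x)=|\partial x|^2$ and $\partial(xy)=\pi(x)\partial y+(\partial x)y$. For $x,y\in L^2(\M)\cap\M$ this yields
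\[
\tau(O_t(xy))\le2\|x\|_\infty^2\tau(O_t(y))+2\|y\|_\infty^2\tau(O_t(x)).
\]
By the spectral theorem, $\frac1{2t}\tau(O_t(x))=\frac1t\tau(x^*(x-T_tx))$ increases to $\|A^{1/2}x\|_2^2$ as $t\downarrow0$, the limit being infinite outside $\W^2_{1/2}(\T)$. The algebra property follows.

(ii)$\Rightarrow$(iii). We assume that (iii) fails and verify the hypothesis of Lemma \ref{glue}.

{\it Case 1.} $sp>1$. Take $V=\{-1,0,1\}$ with masses $1,2\varepsilon,1$, where $0<\varepsilon\le1$, and join $0$ to $\pm1$ with unit conductances. The function $f(i)=i$ satisfies $Af=f$, so $\|A^sf\|_p=2^{1/p}$. The function $g=1_{\{0\}}-\frac\varepsilon{1+\varepsilon}$ satisfies $Ag=(1+\varepsilon^{-1})g$, and $f^2+g$ is constant. Looking only at the point $0$, we get
\[
\|A^s(f^2)\|_p\ge\varepsilon^{-s}\frac{(2\varepsilon)^{1/p}}{1+\varep},
\]
which tends to infinity as $\varepsilon\to0$.

When $sp=1$, Proposition \ref{limit} reduces the task to finding cycles and functions with $|f|\le1$, $f(n)=0$ and $E_p(f)>0$ for which $E_p(f^2)/E_p(f)$ is arbitrarily large. Let $N\ge2$ be an integer.

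{\it Case 2.} $sp=1$ and $p<2$. Take $n=N+1$, $\ell_1=\dots=\ell_N=1$ and $\ell_{N+1}=N$. Let $f(j)=j/N$ for $1\le j\le N$, and $f(n)=0$. Then $b_j(f)=0$ for $j<N$, while $b_N(f)=1$ and $\kappa_N=2/N$. So $E_p(f)=2/N$. For $j<N$ we have $b_j(f^2)=-j/N^2$ and $\kappa_j\ge1$. Hence
\[
\frac{E_p(f^2)}{E_p(f)}\ge\frac N2\sum_{j=1}^{N-1}\frac{j^p}{N^{2p}}\gtrsim_pN^{2-p}\longrightarrow\infty .
\]

{\it Case 3.} $sp=1$ and $p>2$. Take $n=N+2$, $\ell_1=\ell_2=1$ and $\ell_j=1/N$ for $3\le j\le n$. Let $f(1)=\frac12$ and $f(j)=(n-j)/N$ for $2\le j\le n$, so that $f(2)=1$. Then $b_1(f)=0$. For each of the $N$ indices $2\le j<n$,
\[
b_j(f)=\frac1N+\frac{\ell_{j+1}}{R_{j+1}}f(j+1)\in\Big[\frac1N,\frac2N\Big],\qquad \kappa_j\le2N .
\]
Thus $0<E_p(f)\le2^{p+1}N^{2-p}$, which tends to $0$. On the other hand, $b_1(f^2)=-\frac14$ and $\kappa_1=2$, so $E_p(f^2)\ge2\cdot4^{-p}$. This completes the proof.
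\end{proof}

\section{The proof of Theorem \ref{char}}

In this section $\M=L^\infty(\Omega)$, the semigroup is symmetric and $2<p<\infty$. We write $L^q(H)=L^q(\Omega;H)$ with $H=L^2((0,\infty),dr/r)$. We need two classical theorems. The first is the maximal inequality of Stein \cite{St70} and Cowling \cite{Co}:
\begin{align}\label{max}
\Big\|\sup_{t>0}|T_tw|\Big\|_q\lesssim_q\|w\|_q,\qquad 1<q<\infty .
\end{align}
The second is the square function estimate that follows from Cowling's functional calculus \cite{Co} and from \cite{CDMY}. Let $\psi\ne0$ be holomorphic on the right half-plane. Suppose that $|\psi(z)|\le C\min\{|z|^a,|z|^{-a}\}$ on every smaller sector, for some $a>0$. Then, for $h$ in the closure of the range of $A$,
\begin{align}\label{LP}
\Big\|\Big(\int_0^\infty|\psi(tA)h|^2\frac{dt}t\Big)^{1/2}\Big\|_p\simeq_{p,\psi}\|h\|_p .
\end{align}
By \eqref{BBW}, this applies to $h=A^sf$.

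We first give a vector-valued form of Lemma \ref{gain}. For $m\ge0$ and $\xi=(\xi_r)_{r>0}$, put
\[
U_m\xi=\Big(\int_0^\infty O_{4^{-m}r^2}(Q_r\xi_r)\frac{dr}r\Big)^{1/2},\qquad
U\xi=\Big(\int_0^\infty O_{r^2}(\xi_r)\frac{dr}r\Big)^{1/2}.
\]

\begin{lemma}\label{vector}
For $0<\theta<\frac2p$,
\[
\|U\xi\|_p\lesssim_p\|\xi\|_{L^p(H)},\qquad \|U_m\xi\|_p\lesssim_{p,\theta}2^{-m\theta}\|\xi\|_{L^p(H)} .
\]
\end{lemma}

\begin{proof}
Let $2<q<\infty$. By Lemma \ref{basic}(i) and the inequality $|Q_rx|^2\le3Q_r|x|^2$,
\[
O_t(Q_r\xi_r)\le6(T_tQ_r+Q_r)|\xi_r|^2 .
\]
For $w\ge0$ we have $(T_tQ_r+Q_r)w\le6\sup_uT_uw$, by \eqref{sub}. So, by symmetry,
\[
\int_\Omega(U_m\xi)^2w\le36\int_\Omega\|\xi\|_H^2\,\sup_{u>0}T_uw .
\]
Applying \eqref{max} in $L^{(q/2)'}$, we get $\|U_m\xi\|_q\lesssim_q\|\xi\|_{L^q(H)}$. The same argument applies to $U$.

By \eqref{L1}, we also have $\|U_m\xi\|_2\lesssim2^{-m}\|\xi\|_{L^2(H)}$. The operator $U_m$ is sublinear by Lemma \ref{basic}(ii). Choose $q\in(p,\infty)$ with $\frac1p=\frac\theta2+\frac{1-\theta}q$. The Marcinkiewicz interpolation theorem gives the claim.
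\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
(i). Let $f\in\W^p_s(\T)$. With $x_r=(I-P_r)^2f$, put
\[
\xi_r=r^{-2s}x_r=\psi(r^2A)A^sf,\qquad \psi(z)=z^{-s}(1-e^{-\sqrt z})^2 .
\]
By \eqref{LP}, $\|\xi\|_{L^p(H)}\lesssim\|A^sf\|_p$. We use Proposition \ref{tele} with $q=p/2$ and $\beta=2s$. Here $Z\le(U\xi)^2$ and $Y_m\le(U_m\xi)^2$. Choosing $2s<\theta<\frac2p$ in Lemma \ref{vector}, we obtain
\[
\|\Gamma_{2s}(f)^{1/2}\|_p\lesssim\Big(1+\sum_{m\ge0}2^{m(2s-\theta)}\Big)\|\xi\|_{L^p(H)}\lesssim\|A^sf\|_p .
\]

Conversely, let $f\in L^p(\Omega)$ with $\Gamma_{2s}(f)^{1/2}\in L^p(\Omega)$, and put
\[
G(f)=\Big(\int_0^\infty|f-T_tf|^2\frac{dt}{t^{1+2s}}\Big)^{1/2}.
\]
By Lemma \ref{basic}(i), $G(f)\le\Gamma_{2s}(f)^{1/2}$. For $\delta>0$ we have $P_\delta f\in\mathrm{dom}(A)$. We apply \eqref{LP} with $\psi(z)=z^{-s}(1-e^{-z})$ and use that the positive contraction $P_\delta$ is contractive on $L^p(H)$. This gives
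\[
\|A^sP_\delta f\|_p\lesssim\|G(P_\delta f)\|_p\le\|G(f)\|_p\le\|\Gamma_{2s}(f)^{1/2}\|_p .
\]
Now let $\delta\to0$. Since $A^s$ is closed and $L^p$ is reflexive, $f\in\W^p_s(\T)$ and $A^sf$ satisfies the same bound.

(ii). Let $f=\sum_{i=1}^na_i1_{E_i}$, where the $E_i$ are disjoint sets of finite measure. Let $E_0$ be the complement of their union, and $a_0=0$. On $E_k$, $0\le k\le n$,
\[
O_t(f)=\sum_{i=1}^n|a_i-a_k|^2\,T_t1_{E_i}+|a_k|^2\Big(1-\sum_{i=1}^nT_t1_{E_i}\Big).
\]
Hence $O_t(F(f))\le\|F\|_{\rm Lip}^2O_t(f)$. By density this holds for all $f\in L^p(\Omega)$, and (ii) follows from (i).

Finally, let $s\ge\frac1p$. Since $p>2$, Section 5 provides a symmetric Markov semigroup and a real function $f\in\W^p_s(\T)$ with $|f|\le1$ and $f^2\notin\W^p_s(\T)$. Thus (ii) fails for $F(z)=\min\{|z|^2,1\}$.
\end{proof}

\end{document}
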